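\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}[conjecture]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\title{The optimal exponent in the\\ lattice fractional Helly theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fractional Helly theorem of B\'ar\'any and Matou\v sek says that if an $\alpha$-fraction of the $(d+1)$-tuples in a family of convex sets in $\R^d$ have a common integer point, then one integer point lies in a $\beta$-fraction of the sets, where $\beta>0$ depends only on $\alpha$ and $d$. We determine the dependence on $\alpha$ up to a polylogarithmic factor: one can take $\beta=\Omega_d\big(\alpha/\log^{O_d(1)}(2/\alpha)\big)$, and no bound better than linear is possible.

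We also find the optimal exponent for $q$-tuples, for every $q\geq d+1$, and prove a colorful version. As a consequence, the piercing number in the lattice $(p,q)$-theorem is at most $p^{d(q-1)/(q-d)}$ times a polylogarithmic factor.

The same bounds hold with $\Z^d$ replaced by any subset of $\R^d$ with finite Helly number, including the mixed-integer spaces.
\end{abstract}

\section{Overview}

To be sure that a finite family of convex sets in $\R^d$ has a common point, it is enough to check its $(d+1)$-tuples. To be sure that it has a common \emph{integer} point, one has to check $2^d$-tuples; this is Doignon's theorem \cite{doignon}. Surprisingly, the exponential gap disappears if we ask only for a point in a positive fraction of the sets.

\begin{theorem*}[B\'ar\'any--Matou\v sek \cite{bm}]
For every $d$ and every $\alpha\in(0,1]$, there is a $\beta>0$ with the following property. If $\F$ is a family of $n\geq d+1$ convex sets in $\R^d$ and at least $\alpha\binom n{d+1}$ of its $(d+1)$-tuples have a common point in $\Z^d$, then some point of $\Z^d$ lies in at least $\beta n$ members of $\F$.
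\end{theorem*}

How large can $\beta$ be? For real points, the answer has been known since the 1980s: Kalai \cite{kalai} and Eckhoff \cite{eckhoff} showed that the best value is $1-(1-\alpha)^{1/(d+1)}$, which has order $\alpha$. For integer points, the known proof passes through large complete multipartite subhypergraphs, and that step costs a high power of $\alpha$.

Our main result says that no power of $\alpha$ needs to be lost.

\begin{theorem}\label{thm:main}
For every $d$, there are constants $c,a>0$ with the following property. Let $\alpha\in(0,1]$ and let $\F$ be a family of $n\geq d+1$ convex sets in $\R^d$. If at least $\alpha\binom n{d+1}$ of the $(d+1)$-tuples in $\F$ have a common point in $\Z^d$, then some point of $\Z^d$ lies in at least
\[
    \frac{c\,\alpha}{\log^a(2/\alpha)}\,n
\]
members of $\F$.
\end{theorem}

A grid of hyperplanes shows that $\beta=O_d(\alpha)$, so the best $\beta$ in the B\'ar\'any--Matou\v sek theorem is $\alpha^{1+o(1)}$ as $\alpha\to0$. This settles the exponent in every dimension. We do not know whether the logarithmic factor can be removed.

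Doignon's theorem is the only fact about $\Z^d$ that enters the proof. A set $S\subseteq\R^d$ has \emph{Helly number at most $h$} if every finite family of convex sets, any $h$ or fewer of which have a common point in $S$, has a common point in $S$. For instance, the mixed-integer space $\Z^k\times\R^{d-k}$ has Helly number $(d-k+1)2^k$ \cite{hoffman,aw}. Theorem~\ref{thm:main} extends to all such sets, to larger tuples, and to colorful tuples.

\begin{theorem}\label{thm:colorful}
Let $S\subseteq\R^d$ have Helly number at most $h$, let $q\geq d+1$, and let $\F_1,\dots,\F_q$ be nonempty finite families of convex sets in $\R^d$. Suppose that at least an $\alpha$-fraction of the tuples in $\F_1\times\dots\times\F_q$ have a common point in $S$, where $\alpha\in(0,1]$. Then for some $j$, there is a point of $S$ that lies in at least
\[
    c\left(\frac{\alpha}{\log^a(2/\alpha)}\right)^{1/(q-d)}|\F_j|
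\]
members of $\F_j$. Here $a=a(d,h)$ and $c=c(d,h,q)$ are positive constants.
\end{theorem}

The exponent $1/(q-d)$ is optimal for every $d$ and $q$ whenever $S\supseteq\Z^d$.

Both theorems come from a structural statement. If every point of $S$ lies in only a few of the sets, then there are large \emph{groups} of points which together meet hardly more sets than a single point may. Throughout, a \emph{distribution} is a finitely supported probability measure with rational weights.

\begin{theorem}[Localization]\label{thm:local}
Let $S\subseteq\R^d$ have Helly number at most $h$, and let $\beta\in(0,1]$. Let $\mu$ be a distribution on convex sets such that $\mu\{C:z\in C\}\leq\beta$ for every $z\in S$. Then for every distribution $\nu$ on $S$, there is a finite set $X\subseteq S$ such that
\[
    \nu(X)\geq\frac{c\,\beta^d}{\log^a(2/\beta)}
    \qquad\text{and}\qquad
    \mu\{C:C\cap X\neq\emptyset\}\leq M\beta.
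\]
The positive constants $a$, $c$, and $M$ depend only on $d$ and $h$.
\end{theorem}

This resembles the cutting lemma for hyperplanes \cite[Section 6.5]{lectures}. Here, though, the sets may have unbounded complexity, and they may overlap arbitrarily at points outside $S$.

\subsection*{Applications}

Fractional Helly theorems are the first step in Alon and Kleitman's proof of the $(p,q)$-theorem \cite{ak}. B\'ar\'any and Matou\v sek used theirs, along with the framework of \cite{akmm}, to obtain a $(p,q)$-theorem for integer points for all $p\geq q\geq d+1$. Any power of $\alpha$ that is lost in the first step reappears as a power of $p$ in the piercing number. Theorem~\ref{thm:colorful} gives the following bound.

\begin{theorem}\label{thm:pq}
Let $S\subseteq\R^d$ have Helly number at most $h$, and let $p\geq q\geq d+1$. Let $\F$ be a finite family of convex sets, each of which meets $S$, such that among any $p$ members of $\F$ some $q$ have a common point in $S$. Then there is a set of
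\[
    O_{d,h,q}\Big(p^{\,d(q-1)/(q-d)}\,\log^{O_{d,h}(1)}p\Big)
\]
points of $S$ that meets every member of $\F$.
\end{theorem}

For $q=d+1$, this is $p^{d^2+o(1)}$ integer points. The exponent of $p$ does not depend on the Helly number, and it equals the one that Keller, Smorodinsky, and Tardos \cite{kst} obtained for piercing by real points. (Smaller weak $\varepsilon$-nets have since improved the real case; see \cite{rubin}.)

\subsection*{Related work}

The fractional Helly theorem for real points is due to Katchalski and Liu \cite{kl}, and a colorful version appears in \cite{bfmop}. Averkov and Weismantel \cite{aw} extended the qualitative B\'ar\'any--Matou\v sek theorem to closed sets with finite Helly number. Holmsen and Lee \cite{hl} proved a fractional Helly theorem in every convexity space with bounded Radon number, using much larger tuples. Recent quantitative $(p,q)$-theorems for convexity spaces \cite{ks,chjl} take the function $\beta(\alpha)$ as an input. To our knowledge, no near-linear bound for integer points has appeared before in any dimension $d\geq2$.

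Our geometric tool, Lemma~\ref{lem:pin}, adapts an idea from Matou\v sek and Wagner's construction of weak $\varepsilon$-nets \cite{mw}: a convex set that meets many classes of a simplicial partition must contain a centerpoint of their representatives. We apply this idea to points that witness the intersecting tuples, and then count tuples by divide and conquer, as is common in incidence geometry \cite{cegsw}.

\subsection*{Structure of the paper}

Section~\ref{sec:local} proves Theorem~\ref{thm:local}. In Section~\ref{sec:helly}, we deduce Theorems~\ref{thm:main} and~\ref{thm:colorful} and check that their exponents are optimal. Theorem~\ref{thm:pq} is proven in Section~\ref{sec:pq}. The results that we quote are stated in the appendix.

Families may contain repeated sets, and logarithms are natural. From now on, $S\subseteq\R^d$ is a nonempty set with Helly number at most $h$.

\section{Localization}\label{sec:local}

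\subsection*{Partitions that convex sets rarely meet}

We say that a hyperplane \emph{splits} a set if the set has a point in each of the two open half-spaces that the hyperplane bounds. We begin by restating the simplicial partition theorem for distributions.

\begin{lemma}\label{lem:partition}
There is a constant $K=K(d)$ such that, for every integer $r\geq2$, every distribution $\nu$ on $\R^d$ can be written as a convex combination $\nu=\sum_{i=1}^t\lambda_i\nu_i$ of distributions, where
\begin{itemize}
    \item $1/r\leq\lambda_i<2/r$ for each $i$, and therefore $r/2<t\leq r$, and
    \item every hyperplane splits $\supp\nu_i$ for at most $Kr^{1-1/d}$ indices $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\nu$ as the uniform distribution on a list $w_1,\dots,w_m$, with repetitions allowed and $m$ divisible by $2r$. If $d=1$, sort the list and cut it into $r$ equal blocks; a point splits at most one block.

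If $d\geq2$, take a sequence of lists of $m$ distinct points that converges to $(w_1,\dots,w_m)$, and apply Theorem~\ref{thm:matousek} to each list with $s=m/r$. By passing to a subsequence, we may assume that the resulting partition $P_1,\dots,P_t$ of the index set $[m]$ is always the same. Let $\nu_i$ be uniform on the list $(w_j)_{j\in P_i}$, and let $\lambda_i=|P_i|/m$.

Splitting is an open condition. So if a hyperplane splits several of the sets $\supp\nu_i$, then far enough along the sequence it splits all of the corresponding classes, and it crosses their simplices. There are at most $Kr^{1-1/d}$ such classes.
\end{proof}

A convex set can, of course, meet every class. The next lemma says that if it avoids a certain small subset of $S$, then it meets about as few classes as a hyperplane splits. Set
\[
    D=d^2+d+1.
\]

\begin{lemma}\label{lem:pin}
There is a constant $A=A(d,h)\geq1$ with the following property. Let $\nu$ be a distribution on $S$, let $r\geq2$, and let $\nu=\sum_{i=1}^t\lambda_i\nu_i$ be as in Lemma~\ref{lem:partition}. Then there is a set $N\subseteq S$ with $|N|\leq Ar^{D-1}$ such that every convex set disjoint from $N$ meets $\supp\nu_i$ for at most $Ar^{1-1/d}$ indices $i$.
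\end{lemma}

\begin{proof}
Choose a representative $y_i\in\supp\nu_i\subseteq S$ for each $i$, and write $Y_I=\conv\{y_i:i\in I\}$ for $I\subseteq[t]$. The representatives span at most $r^{d+1}$ simplices of dimensions $0,\dots,d$, and each of these is an intersection of at most $2d+1$ closed half-spaces. The arrangement of all the bounding hyperplanes has $O_d(r^{d(d+1)})=O_d(r^{D-1})$ faces (Theorem~\ref{thm:faces}). Form $N$ by choosing one point of $S$ from each face that meets $S$.

Two points in the same face lie in the same simplices. By Carath\'eodory's theorem, they also lie in the same sets $Y_I$. Consequently, if some of the sets $Y_I$ have a common point in $S$, then they have a common point in $N$.

Now let $C$ be a convex set disjoint from $N$, and let $T$ be the set of indices $i$ for which $C$ meets $\supp\nu_i$. We may assume that $T\neq\emptyset$. For each $i\in T$, pick a point $u_i\in C\cap\supp\nu_i$.

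Call a subset $I\subseteq T$ \emph{large} if $|T\setminus I|<|T|/h$. Any $h$ large subsets share an index $i$, so the corresponding hulls share the point $y_i\in S$. Since the Helly number of $S$ is at most $h$, there is a point $z\in S$ that lies in $Y_I$ for every large $I$. As noted above, we may take $z\in N$. In particular, $z\notin C$.

The polytope $\conv\{u_i:i\in T\}$ is contained in $C$, so it can be strictly separated from $z$: there is an affine function $\ell$ with $\ell(z)<0$ and $\ell(u_i)>0$ for every $i\in T$. The set $I=\{i\in T:\ell(y_i)\geq0\}$ is not large, because $z\notin Y_I$. Thus at least $|T|/h$ indices $i$ satisfy $\ell(y_i)<0<\ell(u_i)$, and for each of them the hyperplane $\{\ell=0\}$ splits $\supp\nu_i$. We conclude that $|T|\leq hKr^{1-1/d}$.
\end{proof}

\subsection*{The recursion}

Each application of Lemma~\ref{lem:pin} will cost a constant factor, so we want to apply it as few times as possible. Since $|N|$ is only polynomial in $r$, we can afford a large $r$ at each step. Define
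\[
    B=3A,\qquad M=(2B)^{2dD},\qquad \theta=1-\frac1{2dD},
\]
and for each real number $x>M$, define
\begin{equation}\label{eq:step}
    r=r(x)=\lfloor x^{1/D}\rfloor
    \qquad\text{and}\qquad
    x'=Bx\,r^{-1/d}.
\end{equation}
Then $r\geq\frac12x^{1/D}\geq2$, and
\[
    1\leq x'\leq 2Bx^{1-1/(dD)}\leq x^\theta.
\]
Therefore the iteration $x\mapsto x'$ reaches the interval $[1,M]$ after at most $1+(\log\log x)/\log(1/\theta)$ steps. By ``induction on $x$'' we mean induction on the number of these steps.

Fix an integer $r_0>(2AM)^d$, and put $b=Ar_0^{D-1}\geq1$. (This particular value of $b$ matters only in Section~\ref{sec:pq}.) Define $f\colon[1,\infty)\to[1,\infty)$ by
\[
    f(x)=
    \begin{cases}
        b&\text{if }x\leq M,\\
        r f(x')+Ax&\text{if }x>M.
    \end{cases}
\]

\begin{lemma}\label{lem:growth}
We have $f(x)=O_{d,h}\big(x^d\log^a(2x)\big)$, where $a=d\log B/\log(1/\theta)$.
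\end{lemma}

\begin{proof}
Let $g(x)=1+f(x)/x^d$, so that $g\leq b+1$ on $[1,M]$. For $x>M$, equation \eqref{eq:step} gives $r(x')^d=B^dx^d$. Since $1+A\leq B^d$, we get
\[
    g(x)\leq 1+A+B^d\,\frac{f(x')}{(x')^d}\leq B^dg(x').
\]
The bound on the number of steps now gives $g(x)\leq(b+1)B^d(\log x)^a$ for $x>M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For $X\subseteq S$, write $w(X)=\mu\{C:C\cap X\neq\emptyset\}$. We prove the following claim by induction on $x\geq1$.
\begin{quote}
If $\nu$ is a distribution on $S$ with $w(\supp\nu)\leq x\beta$, then there is a set $X\subseteq\supp\nu$ with $\nu(X)\geq1/f(x)$ and $w(X)\leq M\beta$.
\end{quote}
The hypothesis always holds for $x=1/\beta$, so the claim and Lemma~\ref{lem:growth} imply the theorem.

If $x\leq M$, take $X=\supp\nu$. Otherwise, apply Lemmas~\ref{lem:partition} and~\ref{lem:pin} with $r=r(x)$. Each point of $N$ belongs to $S$, and $r^D\leq x$, so
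\begin{equation}\label{eq:heavy}
    w(N)\leq|N|\,\beta\leq Ar^{D-1}\beta\leq Ax\beta\,r^{-1}\leq Ax\beta\,r^{-1/d}.
\end{equation}

Let $m_i$ be the total $\mu$-weight of the sets that meet $\supp\nu_i$ and avoid $N$. Every such set meets $\supp\nu$, and by Lemma~\ref{lem:pin} it is counted for at most $Ar^{1-1/d}$ values of $i$. Hence
\[
    \sum_{i=1}^t m_i\leq Ar^{1-1/d}\,x\beta.
\]
Because $t>r/2$, there is an index $i$ with $m_i\leq2Ax\beta\,r^{-1/d}$. Combining this with \eqref{eq:heavy} gives
\[
    w(\supp\nu_i)\leq m_i+w(N)\leq 3Ax\beta\,r^{-1/d}=x'\beta.
\]
By induction, there is a set $X\subseteq\supp\nu_i$ with $\nu_i(X)\geq1/f(x')$ and $w(X)\leq M\beta$. This set satisfies
\[
    \nu(X)\geq\lambda_i\nu_i(X)\geq\frac1{rf(x')}\geq\frac1{f(x)}.\qedhere
\]
\end{proof}

\section{Fractional Helly theorems}\label{sec:helly}

\subsection*{Counting intersecting tuples}

We prove the colorful theorem first. The plan is to choose a witness for each intersecting tuple and localize the witnesses. This yields many tuples that are all drawn from a small subfamily, where the trivial count is good enough.

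\begin{proof}[Proof of Theorem~\ref{thm:colorful}]
Let $\mu_j$ be the uniform distribution on $\F_j$, and let
\[
    \beta=\max_{j\in[q]}\ \max_{z\in S}\ \mu_j\{C:z\in C\}.
\]
Then $\beta>0$, and the average $\mu=\frac1q\sum_j\mu_j$ satisfies the hypothesis of Theorem~\ref{thm:local}.

Let $E\subseteq\F_1\times\dots\times\F_q$ be the set of tuples that have a common point in $S$, and choose such a point $z_e$ for each $e\in E$. Let $\nu$ be the distribution of $z_e$ for a uniformly random $e\in E$, and let $X$ be the set provided by Theorem~\ref{thm:local}.

We count the tuples $e\in E$ with $z_e\in X$. On one hand, there are $\nu(X)|E|\geq\alpha\,\nu(X)\prod_j|\F_j|$ of them. On the other hand, every set in such a tuple meets $X$. Since $\mu_j\leq q\mu$, at most $qM\beta|\F_j|$ members of $\F_j$ meet $X$. Therefore $\alpha\,\nu(X)\leq(qM\beta)^q$, and the lower bound on $\nu(X)$ gives
\begin{equation}\label{eq:count}
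    \alpha=O_{d,h,q}\big(\beta^{\,q-d}\log^a(2/\beta)\big).
\end{equation}

Since $q-d\geq1$, this implies $\alpha=O_{d,h,q}(\beta^{1/2})$, and so $\log(2/\beta)=O_{d,h,q}\big(\log(2/\alpha)\big)$. Substituting this into \eqref{eq:count} and solving for $\beta$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Doignon's theorem (Theorem~\ref{thm:doignon}), we may take $S=\Z^d$ and $h=2^d$. Let $q=d+1$ and $\F_1=\dots=\F_q=\F$. The fraction of ordered $q$-tuples with a common integer point is at least
\[
    \frac{\alpha\,q!\binom nq}{n^q}\geq\frac{q!}{q^q}\,\alpha,
\]
so Theorem~\ref{thm:colorful} applies.
\end{proof}

The same reduction gives an uncolored version of Theorem~\ref{thm:colorful} for every $q\geq d+1$.

\subsection*{Optimality of the exponent}

Suppose that $S\supseteq\Z^d$. Given integers $m\geq1$ and $k\geq q$, let $\F$ consist of $k$ copies of each hyperplane $\{x\in\R^d:x_i=j\}$ with $i\in[d]$ and $j\in[m]$. Then $n=|\F|=dmk$, and no point lies in more than $dk=n/m$ members of $\F$.

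For each point of $[m]^d$, we can form a $q$-tuple through that point by taking one hyperplane in each of the first $d-1$ directions and $q-d+1$ copies of the hyperplane in the last direction. This produces
\[
    m^dk^{d-1}\binom k{q-d+1}=\Omega_{d,q}\left(m^{-(q-d)}\binom nq\right)
\]
different $q$-tuples with a common integer point. Thus $\alpha=\Omega_{d,q}(m^{-(q-d)})$ while $\beta=1/m$. So no bound better than $O_{d,q}(\alpha^{1/(q-d)})$ is possible, in either the uncolored or the colorful setting.

\section{Piercing numbers}\label{sec:pq}

To prove Theorem~\ref{thm:pq}, we need weak $\varepsilon$-nets whose points lie in $S$. With Lemma~\ref{lem:pin} in hand, the recursive construction of Matou\v sek and Wagner \cite{mw} supplies them.

\begin{proposition}\label{prop:net}
For every distribution $\nu$ on $S$ and every $x\geq1$, there is a set of at most $f(x)$ points of $S$ that meets every convex set $C$ with $\nu(C)\geq1/x$.
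\end{proposition}

\begin{proof}
For any $r\geq2$, Lemmas~\ref{lem:partition} and~\ref{lem:pin} show that every convex set $C$ disjoint from $N$ satisfies
\begin{equation}\label{eq:net}
    \nu(C)=\sum_i\lambda_i\nu_i(C)\leq2Ar^{-1/d}\max_i\nu_i(C).
\end{equation}

We use induction on $x$. If $x\leq M$, take $r=r_0$. The right side of \eqref{eq:net} is then less than $1/M\leq1/x$, so $N$ itself is the required set, and $|N|\leq b$.

If $x>M$, take $r=r(x)$. By \eqref{eq:net}, a convex set with $\nu(C)\geq1/x$ either meets $N$ or satisfies $\nu_i(C)\geq r^{1/d}/(2Ax)\geq1/x'$ for some $i$. So we may take the union of $N$ with the sets that the induction provides for $\nu_1,\dots,\nu_t$ with parameter $x'$. Its size is at most $Ar^{D-1}+rf(x')\leq f(x)$.
\end{proof}

The rest is Alon and Kleitman's argument \cite{ak}, with the Tur\'an-type count of $q$-tuples used in \cite{kst}.

\begin{proof}[Proof of Theorem~\ref{thm:pq}]
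Any list of $pq$ members of $\F$ contains either $p$ distinct members or $q$ copies of one member. In both cases, some $q$ entries of the list have a common point in $S$; call such a set of $q$ positions \emph{good}. A list of $2pq$ members has at least $pq$ good sets. Otherwise, deleting one position from each good set would leave a list of more than $pq$ members with no good set.

Let $\mu$ be any distribution on $\F$, and let $\alpha$ be the probability that $q$ independent samples from $\mu$ have a common point in $S$. Counting the expected number of good sets among $2pq$ independent samples gives $\alpha\binom{2pq}q\geq pq$, so $\alpha=\Omega_q(p^{1-q})$. Now regard $\mu$ as the uniform distribution on a family with repetitions, and apply Theorem~\ref{thm:colorful} to $q$ copies of that family. We obtain a point $z\in S$ with $\mu\{C:z\in C\}\geq\beta_0$, where
\[
    \beta_0=\Omega_{d,h,q}\big(p^{-(q-1)/(q-d)}\log^{-a}p\big)
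\]
does not depend on $\mu$.

The points of $S$ fall into finitely many classes according to which members of $\F$ contain them. Apply the minimax theorem to the $0/1$ incidence matrix between $\F$ and a set of representatives of these classes. Both players have rational optimal strategies, so there is a distribution $\nu$ on $S$ with $\nu(C)\geq\beta_0$ for every $C\in\F$. By Proposition~\ref{prop:net}, the family $\F$ can be pierced by at most $f(1/\beta_0)$ points of $S$, and Lemma~\ref{lem:growth} gives the stated bound.
\end{proof}

\section{Open problems and future work}

The logarithmic factor in our bounds has a single source: the recursion takes about $\log\log(1/\beta)$ steps and loses a constant at each. We know of no example in which this loss really occurs.

\begin{conjecture}
Theorem~\ref{thm:main} holds with $c\,\alpha n$ in place of $c\,\alpha n/\log^a(2/\alpha)$.
\end{conjecture}

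For hyperplanes, Chan \cite{chan} showed how to iterate simplicial partitions without accumulating constants. His method uses the fact that $n$ hyperplanes have $O(n^d)$ vertices in total. The boundaries of $n$ convex sets may have arbitrarily many vertices, so a substitute for this count would be needed.

We have not tried to optimize the dependence on the dimension, and it would be interesting to understand even the extreme case $\alpha=1$.

\begin{question}
Suppose that every $d+1$ members of a finite family of convex sets in $\R^d$ have a common integer point. What fraction of the family, as a function of $d$, must share an integer point?
\end{question}

Finally, although the exponent in Theorem~\ref{thm:colorful} is optimal, we make no such claim for Theorem~\ref{thm:pq}. The factor $d$ in its exponent comes from Proposition~\ref{prop:net}, so any smaller weak $\varepsilon$-net inside $S$ gives a smaller piercing number.

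\appendix
\section{Quoted theorems}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

\begin{theorem}[Doignon \cite{doignon}]\label{thm:doignon}
If every $2^d$ or fewer members of a finite family of convex sets in $\R^d$ have a common point in $\Z^d$, then the whole family has a common point in $\Z^d$.
\end{theorem}

A hyperplane \emph{crosses} a relatively open simplex if it meets the simplex without containing it.

\begin{theorem}[Simplicial partitions; Matou\v sek \cite{partition}]\label{thm:matousek}
For every $d\geq2$, there is a constant $K$ with the following property. Let $P$ be a set of $m$ points in $\R^d$, and let $s$ be an integer with $2\leq s<m$. Then there is a partition $P=P_1\cup\dots\cup P_t$ with $s\leq|P_i|<2s$, together with relatively open simplices $\Delta_i\supseteq P_i$ (not necessarily full-dimensional), such that every hyperplane crosses at most $K(m/s)^{1-1/d}$ of the simplices.
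\end{theorem}

\begin{theorem}[See {\cite[Section 6.1]{lectures}}]\label{thm:faces}
An arrangement of $m\geq1$ hyperplanes in $\R^d$ has $O_d(m^d)$ faces in total, counting faces of every dimension.
\end{theorem}

\end{document}
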